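\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\Ham}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mt}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Maxwell's rule and exchange of stability for stationary measures of reaction--diffusion lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

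\begin{abstract}
We ask which phase is selected by the stationary measure of the Glauber+Kawasaki process when its hydrodynamic equation
$$
\p_t\rho=\Delta\rho+B(\rho)-D(\rho)
$$
has several stable equilibria. The process lives on a torus of side $L$ in any dimension, and the flip rate is any positive local function. For large $L$, the selection obeys Maxwell's equal-area rule, and the large deviations are bounded on both sides by Ginzburg--Landau energies, with constants independent of $L$. For small $L$, the particle density has exactly the rate function of the well-stirred master equation. The two rules can disagree. This proves, for the lattice gas, the exchange of stability predicted by T\u{a}nase-Nicola and Lubensky. One step of the proof resembles Martirosyan's finitely additive version of the Freidlin--Wentzell method.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
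Let $\T=(\R/L\mathbb Z)^d$, and let $\T_\ep\subset\T$ be the grid of mesh $\ep=L/N$. We consider the Markov process on $\{0,1\}^{\T_\ep}$ with generator
\begin{equation}\label{gen}
\mathcal L^\ep f(\eta)=\ep^{-2}\sum_{x}\sum_{i=1}^d\big(f(\eta^{x,x+\ep e_i})-f(\eta)\big)+\sum_x c(\tau_x\eta)\big(f(\eta^x)-f(\eta)\big).
\end{equation}
Here $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged, $\eta^x$ is $\eta$ flipped at $x$, and $\tau_x$ is the shift. The rate $c$ is a strictly positive function on $\{0,1\}^{\mathbb Z^d}$ that depends on finitely many coordinates. The process has a unique stationary measure $\mu^\ep$, which in general is neither reversible nor explicit. De Masi, Ferrari and Lebowitz \cite{DFL} showed that, as $\ep\to0$, the density follows the equation
\begin{equation}\label{pde}
\p_t\rho=\Delta\rho+F(\rho),\qquad F=B-D,
\end{equation}
where $B(u)$ and $D(u)$ are the means of $(1-\eta(0))c(\eta)$ and $\eta(0)c(\eta)$ under the Bernoulli measure of density $u$. They are polynomials, positive on $(0,1)$, and $F(0)>0>F(1)$.

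\medskip
Call a zero of $F$ \emph{stable} if $F$ changes sign there from $+$ to $-$. When there are several stable zeros, equation \eqref{pde} does not say which of them carries the mass of $\mu^\ep$. Two answers have long competed. They are given by the potentials
$$
U'=D-B,\qquad \Phi'=\ln(D/B),\qquad \min_{[0,1]}U=\min_{[0,1]}\Phi=0 .
$$
These have the same local minima, but their sets of global minimisers $Z_U$ and $Z_\Phi$ may differ. Minimising $U$ is Maxwell's equal-area rule. Minimising $\Phi$ is the rule given by the birth and death chain of a well-stirred reactor. We prove that each rule holds in its own range of sizes.

\begin{mt}
For any $d\ge1$ and any positive local rate $c$, there are $0<L_1<L_0<\infty$ such that, as $\ep\to0$, the density profile under $\mu^\ep$ concentrates exponentially fast on the constants belonging to
$$
Z_\Phi\quad\text{if }L\le L_1,\qquad\qquad Z_U\quad\text{if }L\ge L_0 .
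$$
Moreover, any stable zero of $F$ can be made the only point of $Z_\Phi$ by changing $c$ without changing $F$.
\end{mt}

The question goes back to Schl\"ogl \cite{Sch}, who derived the equal-area rule from the deterministic equation. The master equation was then found to give a different rule; see \cite{NT,GQ}. On the basis of numerics and a formal large deviations analysis of a bistable chemical model, T\u{a}nase-Nicola and Lubensky \cite{TL} predicted that two states can exchange stability as the size of the system grows. See \cite{YS} for related formal results on phase coexistence.

\medskip
The closest rigorous work on a fixed torus is one-dimensional. Dynamical large deviations were obtained in \cite{JLV,LT}. Farf\'an, Landim and Tsunoda \cite{FLT} proved a large deviations principle for $(\mu^\ep)$ when $B$ and $D$ are concave and \eqref{pde} has finitely many equilibria up to translation. They deduced that $\mu^\ep$ concentrates on the stable equilibria. The weights of these equilibria are minima over graphs of sums of quasipotentials, and to our knowledge they have not been evaluated so as to decide between non-symmetric wells. On the infinite lattice, the equal-area rule appears in the work of Durrett and Neuhauser \cite{DN} on rapid stirring; see also \cite{BPSV} for an attractive one-dimensional model. In those papers the volume is infinite from the start, so they do not describe the dependence on $L$. Our results need no attractiveness, concavity or non-degeneracy.

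\medskip
The method has parallels in Martirosyan's study \cite{M} of the stochastic wave equation with several equilibria. There, the stationary measure required by the Freidlin--Wentzell scheme \cite{FW} is not known to exist. It is replaced by a finitely additive one, which exists by compactness and still obeys the balance relations. A second idea of \cite{M} is that stochastic stability propagates along orbits of the limiting equation. In analogy with the first idea, we use compactness to obtain the rate function itself. Averaging over the mesh with a finitely additive measure always produces a rate function $\V$. This function decreases along orbits, and stationarity gives it a \emph{return property}: every deterministic descent through a level set is matched by an ascent that is at least as likely. The use of limit rate functions and of their balance equations is also close to the work of Puhalskii \cite{P1,P2}.

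\medskip
The graph formula of \cite{FW,M,FLT} is of little help here, since the non-constant equilibria form continua and the number of these grows with $L$. The new step is to compare $\V$ directly with explicit functionals. For large $L$ we use an inf-convolution of the Ginzburg--Landau energy. A small multiple of it is a strict subsolution of the Hamilton--Jacobi equation, uniformly in $L$. The return property then lets us descend through the critical values of the energy one at a time. A loss can occur only at a constant equilibrium, and it is at most the cost of one droplet. For small $L$ we compare $\V$ with a functional built from its own values on constants.

\medskip
Section \ref{s1} contains the statements and the tools. Large tori are treated in Section \ref{s2} and small tori in Section \ref{s3}. The return property is proved in Section \ref{s4}, and the appendix collects the remaining estimates.

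\section{Main results and scheme of the proof}\label{s1}
\subsection{Notation}
We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\T)$, and $\bar\rho=L^{-d}\int\rho$ for the mean of $\rho$. Numbers are identified with constant functions. The letter $\J$ denotes a compact subinterval of $(0,1)$ whose interior contains all zeros of $F$ in $[0,1]$. Constants $C$ may depend on $c$, $d$ and $\J$, but not on $L$.

Extend $F$ from $[0,1]$ to a smooth function on $\R$ that has no new zeros and is constant near $+\infty$ and near $-\infty$. Extend $U$ by $U'=-F$. Fix $\ell\ge1$ with $|F'|\le\ell$, and put $b=8\ell$. The norm
$$
\|z\|_*^2=\tfrac12b^2\la z,(2b-\Delta)^{-1}z\ra
$$
is equivalent to that of $H^{-1}$, uniformly in $L$. With this norm, $\M=\{\rho\in L^2:0\le\rho\le1\}$ is a compact metric space, and its topology is the weak one. The profile $\pi=\pi(\eta)\in\M$ equals $\eta(x)$ on the cube $x+[0,\ep)^d$. The Ginzburg--Landau energy and its regularisation are
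$$
\F(v)=\int_\T\big(\tfrac12|\nabla v|^2+U(v)\big),\qquad
\G(\rho)=\min_{v\in H^1}\big(\F(v)+\|\rho-v\|_*^2\big).
$$
The functional $\G$ is continuous on $\M$ (Lemma \ref{G}) and vanishes exactly on $Z_U$. Finally, let
$$
J^-_L(m)=-\lim_{r\to0}\limsup_{\ep\to0}\ep^d\ln\mu^\ep(|\bar\pi-m|<r),
$$
and define $J^+_L(m)\ge J_L^-(m)$ in the same way with $\liminf$. The limit $\ep\to0$ is always taken at fixed $L$.

\subsection{Main results}
\begin{theorem}\label{large}
There are $L_0,\theta>0$, depending only on $c$ and $d$, such that for $L\ge L_0$, any $\J$ and any Borel set $\Gamma\subset\M$,
\begin{align}
\limsup_{\ep\to0}\ep^d\ln\mu^\ep(\pi\in\Gamma)&\le-\theta\inf_{\operatorname{cl}\Gamma}\G,\label{ub}\\
\liminf_{\ep\to0}\ep^d\ln\mu^\ep(\pi\in\Gamma)&\ge-C\inf\big\{\F(v)+L^{d-1}:v\in\operatorname{int}\Gamma\cap C^\infty(\T;\J)\big\}.\label{lb}
\end{align}
If $Z_U$ is a single point, the term $L^{d-1}$ can be omitted.
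\end{theorem}

In particular, the free energy per unit volume vanishes in the limit $L\to\infty$ exactly on the interval given by Maxwell's construction, and fluctuations inside that interval are of surface order.

\begin{corollary}\label{maxwell}
Let $m\in(0,1)\setminus Z_U$. Put $k=d-1$ if $\min Z_U<m<\max Z_U$, and $k=d$ otherwise. There is $C_m>0$ such that
$$
C_m^{-1}L^k\le J_L^-(m)\le J_L^+(m)\le C_mL^k\quad\text{for all }L\ge L_0 .
$$
\end{corollary}

On small tori the master equation is exact, with no correction in $L$.

\begin{theorem}\label{small}
For any $\J$ there is $L_1>0$ such that for $L\le L_1$,
$$
J_L^-(m)=J_L^+(m)=L^d\Phi(m)\quad\text{for all }m\in\operatorname{int}\J .
$$
Moreover, $\limsup_{\ep\to0}\ep^d\ln\mu^\ep(\pi\notin O)<0$ for every neighbourhood $O$ of $Z_\Phi$ in $\M$.
\end{theorem}

\begin{proposition}\label{exchange}
Let $F$ be a polynomial with $F(0)>0>F(1)$, and let $u_*\in(0,1)$ be a stable zero of $F$. There is a positive local rate $c$ with reaction term $F$ and $Z_\Phi=\{u_*\}$.
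\end{proposition}

These statements contain the Main Theorem. For example, take a double well whose deeper minimum is $a$, and let $u_*$ be the other minimum. The resulting process has limiting density $u_*$ on small tori and $a$ on large ones. We make no claim about the range $L_1<L<L_0$, nor about the choice among several points of $Z_U$ or of $Z_\Phi$.

\subsection{Scheme of the proof}
{\it The finitely additive limit.}
Fix a finitely additive probability $\omega$ on $\mathbb N$ that takes only the values $0,1$ and vanishes on finite sets, that is, a free ultrafilter. For numbers $P^\ep\in[0,1]$ indexed by $N=L/\ep$, the limit
$$
[P^\ep]=\lim\nolimits_\omega\ep^d\ln P^\ep\in[-\infty,0]
$$
always exists. We call it the \emph{exponent} of $P^\ep$. The exponent of a finite union of events is the largest of their exponents. Define
$$
\V(\rho)=-\lim_{r\to0}\,[\mu^\ep(\|\pi-\rho\|_*<r)].
$$
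This function is lower semicontinuous. Covering $\operatorname{cl}\Gamma$ by finitely many small balls gives
\begin{equation}\label{ldp}
-\inf_{\operatorname{int}\Gamma}\V\le[\mu^\ep(\pi\in\Gamma)]\le-\inf_{\operatorname{cl}\Gamma}\V .
\end{equation}
In particular, $\V$ has a zero. The upper and lower limits of any sequence are its limits along suitable $\omega$. It is therefore enough to bound $\V$ by quantities that do not depend on $\omega$.

\bigskip
{\it The action.}
Let $\chi(u)=u(1-u)$, and for $\rho\in\M$ and $\phi\in H^2\cap L^\infty$ set
\begin{gather*}
Q(\rho,\phi)=\int_\T\big(\chi(\rho)|\nabla\phi|^2+B(\rho)(e^\phi-1)+D(\rho)(e^{-\phi}-1)\big),\\
\Ham(\rho,\phi)=\la\rho,\Delta\phi\ra+Q(\rho,\phi).
\end{gather*}
A \emph{path} is an element $\gamma$ of $C([s,t];\M)$. Its action is $I_{s,t}(\gamma)=\sup_\phi A_\phi(\gamma)\ge0$, where $\phi$ ranges over $C^\infty([s,t]\times\T)$ and
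$$
A_\phi(\gamma)=\la\gamma_t,\phi_t\ra-\la\gamma_s,\phi_s\ra-\int_s^t\big(\la\gamma_r,\p_r\phi_r\ra+\Ham(\gamma_r,\phi_r)\big)dr .
$$
Cutting off the test functions in time shows that $I_{s,r}+I_{r,t}\le I_{s,t}$. We denote by $S_t:\M\to\M$ the flow of \eqref{pde}. Paths of zero action are its orbits (see Section \ref{s42}).

The next proposition, proved in Section \ref{s4}, contains all that we use about the particle system.

\begin{proposition}\label{main}
The function $\V$ has the following properties.
\begin{itemize}
\item[(i)] $\V(S_t\rho)\le\V(\rho)$ for all $\rho\in\M$ and $t\ge0$.
\item[(ii)] $\V(\gamma_T)\le\V(\gamma_0)+I_{0,T}(\gamma)$ for every smooth $\gamma:[0,T]\times\T\to(0,1)$.
\item[(iii)] \emph{(Return property.)} Let $\Psi:\M\to\R$ be continuous. If $\V(\rho)<\infty$ and $\Psi(S_1\rho)<\Psi(\rho)$, then there is a path $\gamma$ on $[0,1]$ such that
$$
\Psi(\gamma_0)\le\Psi(\rho)\le\Psi(\gamma_1),\qquad \V(\gamma_0)+I_{0,1}(\gamma)\le\V(\rho).
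$$
\end{itemize}
\end{proposition}

Lower bounds on $\V$ will come from (iii) and from the following chain rule, which is proved in the appendix.

\begin{lemma}\label{chain}
Let $\Psi$ be of class $C^1$ on $H^{-1}$, and suppose that its derivative $\Psi':H^{-1}\to H^1$ maps $\M$ into a bounded subset of $H^2\cap L^\infty$. Then every path satisfies
$$
\Psi(\gamma_T)-\Psi(\gamma_0)\le I_{0,T}(\gamma)+\int_0^T\Ham(\gamma_t,\Psi'(\gamma_t))\,dt .
$$
\end{lemma}

Upper bounds on $\V$ will come from a consequence of (ii).

\begin{lemma}\label{length}
The function $\V$ is finite on $C^\infty(\T;\J)$ and continuous there for the $C^2$ norm. For any smooth curve $(v_w)_{w_0\le w\le w_1}$ in this set,
\begin{equation}\label{len}
|\V(v_{w_1})-\V(v_{w_0})|\le C\int_{w_0}^{w_1}\|\Delta v_w+F(v_w)\|\,\|\p_wv_w\|\,dw .
\end{equation}
\end{lemma}
\begin{proof}
We have
$$
B(e^\phi-1-\phi)+D(e^{-\phi}-1+\phi)\ge\min(B,D)\,\phi^2 .
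$$
Hence a smooth path with values in $\J$ satisfies $I_{0,T}(\gamma)\le C\int_0^T\|\p_t\gamma-\Delta\gamma-F(\gamma)\|^2dt$. Put $\alpha=\|\Delta v_w+F(v_w)\|^2+\delta$ and $\beta=\|\p_wv_w\|^2+\delta$, and traverse the curve in either direction with speed $|\dot w|=\sqrt{\alpha/\beta}$. The action is at most $C\int\sqrt{\alpha\beta}\,dw$. Now use (ii) and let $\delta\to0$.

If $\V(\rho)=0$, then $\V(S_1\rho)=0$ by (i), and $S_1\rho$ is smooth with values in $(0,1)$. Applying the estimate to straight segments gives finiteness and continuity.
\end{proof}

An \emph{equilibrium} is a solution $e\in\M$ of $\Delta e+F(e)=0$. We need the following classical facts, which are justified in the appendix.

\begin{lemma}\label{eq}
Equilibria are smooth and take values in $\operatorname{int}\J$. For each $L$, the energy $\F$ takes finitely many values on them. Every non-constant equilibrium $e$ is a $C^2$ limit of profiles $v\in C^\infty(\T;\J)$ with $\F(v)<\F(e)$.
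\end{lemma}

\section{Proof of Theorem \ref{large}}\label{s2}
\subsection{A subsolution that is uniform in the volume}
\begin{lemma}\label{G}
The functional $\G$ satisfies the hypotheses of Lemma \ref{chain}. Its derivative $p=\G'(\rho)$ vanishes at $\rho\in\M$ if and only if $\rho$ is an equilibrium, and in that case $\G(\rho)=\F(\rho)$. There is $\theta_0>0$, independent of $L$, such that for $0<\theta\le\theta_0$ every path satisfies
\begin{equation}\label{sub}
\theta\G(\gamma_T)-\theta\G(\gamma_0)+\frac\theta4\int_0^T\|\G'(\gamma_t)\|^2dt\le I_{0,T}(\gamma).
\end{equation}
\end{lemma}
\begin{proof}
{\it Step 1: The minimiser.} For $s\ge0$ we have
$$
s+\frac{b^2}{2b+s}-\ell=\frac{(s+b)^2}{s+2b}-\ell\ge\frac{s+b}2-\ell\ge\frac{s+1}2 .
$$
So the functional that defines $\G(\rho)$ is uniformly convex in $v\in H^1$. Its minimiser $v=v(\rho)$ is a Lipschitz function of $\rho\in H^{-1}$ with values in $H^1$, and it is characterised by
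\begin{equation}\label{EL}
-\Delta v-F(v)=p,\qquad p:=b^2(2b-\Delta)^{-1}(\rho-v).
\end{equation}
Using $v(\rho)$ as a competitor for $\rho'$ gives $\G(\rho')-\G(\rho)\le\la p,\rho'-\rho\ra+\|\rho'-\rho\|_*^2$. Exchanging $\rho$ and $\rho'$, we see that $\G$ is $C^1$ with derivative $p$. The assertions about equilibria follow from \eqref{EL}.

The operator $R=b(b-\Delta)^{-1}$ is a contraction of $L^\infty$. Applying $2b-\Delta$ to \eqref{EL} gives $(b-\Delta)^2v=b^2\rho+(2b-\Delta)F(v)$, that is,
$$
v=R^2\rho+b^{-1}(R+R^2)F(v).
$$
Since $F$ is bounded, $\|v\|_\infty+\|p\|_\infty\le C$ for $\rho\in\M$. By \eqref{EL}, $p$ is also bounded in $H^2$ for each fixed $L$.

\medskip
{\it Step 2: The Hamiltonian.} Put $z=\rho-v=b^{-2}(2b-\Delta)p$. By \eqref{EL},
\begin{align*}
\la\rho,\Delta p\ra+\la F(\rho),p\ra&=-\|p\|^2+\la z,\Delta p\ra+\la F(\rho)-F(v),p\ra\\
&\le-\|p\|^2-\frac2b\|\nabla p\|^2-\frac1{b^2}\|\Delta p\|^2+\frac{2\ell}b\|p\|^2+\frac\ell{b^2}\|\Delta p\|\,\|p\|\\
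&\le-\frac12\|p\|^2-\frac2b\|\nabla p\|^2,
\end{align*}
where the last line uses $b=8\ell$. As $\|p\|_\infty\le C$, expanding the exponentials gives, for $\theta\le1$,
$$
\Ham(\rho,\theta p)\le-\theta\Big(\frac12\|p\|^2+\frac2b\|\nabla p\|^2\Big)+C\theta^2\big(\|p\|^2+\|\nabla p\|^2\big).
$$
For small $\theta$ this is at most $-\frac\theta4\|p\|^2$. Lemma \ref{chain} now gives \eqref{sub}.
\end{proof}

\subsection{Upper bound}
By \eqref{ldp}, inequality \eqref{ub} will follow once we show that
\begin{equation}\label{VG}
\V\ge\tfrac12\theta_0\,\G\quad\text{on }\M\text{ for }L\ge L_0 .
\end{equation}
For $0<\theta\le\theta_0$ and $s\ge0$, set
$$
M(s)=\max\{\theta\G(\rho)-\V(\rho):\rho\in\M,\ \G(\rho)\le s\}.
$$
The maximum exists by semicontinuity. It is finite, because $\V$ is finite on $Z_U$.

\medskip
{\it Step 1: $M(s)$ is attained at an equilibrium.} Let $\rho$ be a maximiser that is not an equilibrium. Then $\G'(\rho)\ne0$, and \eqref{sub} applied to the orbit of $\rho$ gives $\G(S_1\rho)<\G(\rho)$. Let $\gamma$ be the path given by the return property with $\Psi=\G$. Then $\G(\gamma_0)\le s$, and by \eqref{sub},
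\begin{align*}
\theta\G(\gamma_0)-\V(\gamma_0)&\ge\theta\G(\gamma_1)-I_{0,1}(\gamma)-\V(\gamma_0)+\frac\theta4\int_0^1\|\G'(\gamma_t)\|^2dt\\
&\ge M(s)+\frac\theta4\int_0^1\|\G'(\gamma_t)\|^2dt .
\end{align*}
The integral must vanish. So $\gamma_0$ is both an equilibrium and a maximiser.

\medskip
{\it Step 2: Droplets.} Let $u\notin Z_U$ be a zero of $F$, and let $a\in Z_U$. Take a smooth function $\zeta$ with values in $[0,1]$ that equals $1$ on a ball of radius $r$, vanishes outside the concentric ball of radius $r+1$, and has first and second derivatives bounded independently of $r\ge1$. Set $v_w=u+w(a-u)\zeta$ for $0\le w\le1$. If $L\ge2r+4$, then
$$
\F(v_1)-\F(u)\le-C^{-1}U(u)r^d+Cr^{d-1}.
$$
Fix $r$ so large that this is negative for all such $u$. Both factors in the integrand of \eqref{len} are norms of bounded functions supported in the larger ball. Hence there is $K$, independent of $L$, such that
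\begin{equation}\label{drop}
\G(v_1)\le\F(v_1)<\F(u)=\G(u),\qquad \V(v_w)\le\V(u)+K\quad\text{for }0\le w\le1 .
\end{equation}

{\it Step 3: Descent through the critical values.} Let $0=s_0<s_1<\dots<s_n$ be the values of $\F$ on equilibria, and let $s_{n+1}=\infty$. By Step 1, $M$ takes a constant value $M_k$ on $[s_k,s_{k+1})$. Thus
$$
M_k=\sup\{\theta\G(\rho)-\V(\rho):\G(\rho)<s_{k+1}\},\qquad M_0\le0 .
$$
Suppose that $M_k>M_{k-1}$. Then $M_k$ is attained at an equilibrium $e$ with $\F(e)=s_k$.

Assume first that $e$ is not constant. The profiles $v\to e$ of Lemma \ref{eq} satisfy $\G(v)\le\F(v)<s_k$. Also $\G(v)\to s_k$, and $\V(v)\to\V(e)$ by Lemma \ref{length}. This gives $M_{k-1}\ge M_k$, a contradiction.

So $e$ is a zero $u\notin Z_U$ of $F$. Along the curve in \eqref{drop}, $\G$ takes values smaller than $s_k$ and arbitrarily close to it. We conclude that whenever $M_k>M_{k-1}$, there is a zero $u\notin Z_U$ with $s_k=U(u)L^d$ and
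\begin{equation}\label{jump}
M_k=\theta U(u)L^d-\V(u)\le M_{k-1}+K .
\end{equation}

{\it Step 4: Conclusion.} The number of such indices $k$ is at most the number $n_F$ of zeros of $F$. Taking $\theta=\theta_0$, we get $M_n\le n_FK$, that is, $\V\ge\theta_0\G-n_FK$ on $\M$. Now take $\theta=\theta_0/2$. Whenever $M_k>M_{k-1}$, this bound and the equality in \eqref{jump} give
$$
M_k\le n_FK-\tfrac12\theta_0U(u)L^d .
$$
The right-hand side is negative for $L\ge L_0$, if $L_0$ is large enough. Since $M_0\le0$, all the $M_k$ are non-positive. This proves \eqref{VG}.

\subsection{Lower bound}
By \eqref{ldp}, it suffices to prove that
\begin{equation}\label{VF}
\V(v)\le C\big(\F(v)+L^{d-1}\big)\quad\text{for }v\in C^\infty(\T;\J).
\end{equation}

{\it Step 1: Flat interfaces.} Let $a<a'$ be consecutive points of $Z_U$. Since $U\ge0$ and $|U''|\le\ell$, we have $|U'|^2\le2\ell U$. So the equation $q'=\sqrt{2U(q)}$ has a solution $q:\R\to(a,a')$ that increases from $a$ to $a'$. It satisfies
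$$
q''=-F(q),\qquad|q''|\le\sqrt\ell\,q',\qquad q'(y')\le e^{\sqrt\ell|y-y'|}q'(y).
$$
Let $\sigma$ be a smooth $L$-periodic function with $\sigma(y)=|y|$ for $1\le|y|\le L/2-1$ and $|\sigma'|+|\sigma''|\le C$. Set $v_w(x)=q(w-\sigma(x_1))$ for $w\in\R$. Then
$$
\Delta v_w+F(v_w)=\big((\sigma')^2-1\big)q''-\sigma''q' ,
$$
which vanishes for $1\le|x_1|\le L/2-1$. Therefore
$$
\|\Delta v_w+F(v_w)\|\le CL^{\frac{d-1}2}\big(q'(w)+q'(w-L/2)\big),\qquad\|\p_wv_w\|\le CL^{\frac{d-1}2}.
$$
Since $q'$ is integrable, the integral in \eqref{len} over all $w\in\R$ is at most $CL^{d-1}$. Moreover, $v_w$ tends in $C^2$ to $a$ as $w\to-\infty$ and to $a'$ as $w\to\infty$. By \eqref{VG}, the function $\V$ vanishes at some point of $Z_U$. It follows that
\begin{equation}\label{slab}
\V\le CL^{d-1}\quad\text{on }Z_U\text{ and on all the profiles }v_w .
\end{equation}
For a zero $u\notin Z_U$, inequality \eqref{len} along a segment of constants gives $\V(u)\le CL^d\le C\F(u)$. So \eqref{VF} holds at all zeros of $F$. If $Z_U$ is a single point, it holds there without the term $L^{d-1}$.

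\medskip
{\it Step 2: General profiles.} The orbit of $v\in C^\infty(\T;\J)$ stays in $C^\infty(\T;\J)$ and is precompact in $C^2$. Along it, $\frac d{dt}\F(S_tv)=-\|\p_tS_tv\|^2$. Hence it accumulates in $C^2$ at an equilibrium $e$. Lemma \ref{length} applied to the orbit gives
$$
\V(v)\le\V(e)+C\big(\F(v)-\F(e)\big).
$$
If $e$ is not constant, replace it by a nearby profile of smaller energy and repeat. By Lemma \ref{eq}, the procedure reaches a constant equilibrium after at most $n$ steps. By Lemma \ref{length}, the total error caused by the replacements can be made smaller than any $\delta>0$. So there is a zero $u$ of $F$ with
$$
\F(u)\le\F(v),\qquad \V(v)\le\V(u)+C\F(v)+\delta .
$$
Together with Step 1, this proves \eqref{VF} and the theorem.

\subsection{Proof of Corollary \ref{maxwell}}
For $k=d$, the bound on $J_L^+$ follows from \eqref{lb} with $v=m$ and $\J\ni m$. For $k=d-1$, it follows from \eqref{slab}, because $\bar v_w$ takes every value in $(a,a')$.

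By \eqref{ub}, it remains to bound $\G(\rho)$ from below when $\bar\rho=m$. Let $v=v(\rho)$. Keeping only the zero Fourier mode of $\rho-v$, we have
$$
\G(\rho)\ge\F(v)+\tfrac b4L^d(m-\bar v)^2.
$$
For any $\delta>0$ there is $C_\delta$ such that $\dist(u,Z_U)\le\delta+C_\delta U(u)$ for all $u\in\R$. Averaging over $\T$ gives
$$
\dist\big(m,[\min Z_U,\max Z_U]\big)\le2\delta+C_\delta L^{-d}\G(\rho).
$$
Taking $\delta$ small settles the case $k=d$.

For $k=d-1$ we use the Modica--Mortola inequality $\F(v)\ge\int|\nabla W(v)|$, where $W'=\sqrt{2U}$. Define $u_0$ by $W(u_0)=\overline{W(v)}$. The Poincar\'e inequality in $L^1$ bounds the mean of $|W(v)-W(u_0)|$ by $CL^{1-d}\F(v)$. Also $|u-u'|\le\delta+C_\delta|W(u)-W(u')|$ for all $u,u'\in\R$. Hence
$$
\dist(m,Z_U)\le|m-\bar v|+2\,\overline{|v-u_0|}+\overline{\dist(v,Z_U)}\le4\delta+C_\delta L^{1-d}\G(\rho),
$$
and it remains to take $\delta=\dist(m,Z_U)/8$.

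\section{Proof of Theorem \ref{small}}\label{s3}
\subsection{A family of subsolutions}
Call a Lipschitz function $g:\R\to\R$ \emph{admissible} if $g'=\vartheta\Phi'$ a.e.\ on $\J$ for some measurable $\vartheta$ with values in $[0,1]$, and $g'=0$ outside $\J$. Write $\psi=\rho-\bar\rho$, and set
$$
\Psi_g(\rho)=L^dg(\bar\rho)+\tfrac12L^{-2}\la\psi,(-\Delta)^{-1}\psi\ra .
$$
This functional is continuous on $\M$.

\begin{lemma}
There is $L_1>0$ such that for $L\le L_1$, every admissible $g$ and every path $\gamma$,
\begin{equation}\label{sub2}
\Psi_g(\gamma_t)-\Psi_g(\gamma_s)+\int_s^t\|\gamma_r-\bar\gamma_r\|^2dr\le I_{s,t}(\gamma).
\end{equation}
\end{lemma}
\begin{proof}
Approximating $\vartheta$ in $L^1$, we may assume that $g$ is smooth. Then $\Psi_g'(\rho)=k+y$, where $k=g'(\bar\rho)$ and $y=L^{-2}(-\Delta)^{-1}\psi$. By scaling and the Poincar\'e inequality,
$$
|k|+\|y\|_\infty\le C,\qquad\|y\|\le\|\psi\|,\qquad\|\nabla y\|\le(2\pi L)^{-1}\|\psi\| .
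$$
Let $h(u,k)=B(u)(e^k-1)+D(u)(e^{-k}-1)$. This function is convex in $k$ and vanishes at $k=0$ and at $k=\Phi'(u)$. Hence $h(\bar\rho,k)\le0$ for our $k$. Expand $h(\rho,k+y)$ about $(\bar\rho,k)$. The linear terms integrate to zero, since $\psi$ and $y$ have zero mean. So $\int h(\rho,k+y)\le C\|\psi\|^2$. As $\la\rho,\Delta y\ra=-L^{-2}\|\psi\|^2$ and $\chi\le1/4$, we obtain
$$
\Ham(\rho,\Psi_g'(\rho))\le\Big(-\frac1{L^2}+\frac1{16\pi^2L^2}+C\Big)\|\psi\|^2\le-\|\psi\|^2
$$
for small $L$. Lemma \ref{chain} completes the proof.
\end{proof}

\subsection{Identification of the rate}
Let $L\le L_1$. Define $g(m)=L^{-d}\V(m)$ for $m\in\J$, and extend $g$ continuously by constants to $\R$.

\medskip
{\it Step 1: $g$ is admissible.} A spatially constant smooth path $m_t$ has action at most
$$
L^d\int\sup_k\big(k\dot m_t-h(m_t,k)\big)dt .
$$
The supremum is $0$ if $\dot m=F(m)$. If $\dot m=-F(m)$, it is attained at $k=\Phi'(m)$ and equals $\Phi'(m)\dot m$. Suppose that $m,m'\in\J$ lie in an interval without zeros of $F$, and that $\Phi(m)<\Phi(m')$. Proposition \ref{main}(ii), applied to these two kinds of paths, gives
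$$
0\le g(m')-g(m)\le\Phi(m')-\Phi(m).
$$
By Lemma \ref{length}, $g$ is continuous at the zeros of $F$. So $g$ is admissible.

The orbit of a constant $m\in[0,1]\setminus\J$ passes through the nearest endpoint of $\J$. By Proposition \ref{main}(i), it follows that $\V\ge\Psi_g$ on all constants.

\medskip
{\it Step 2: $\V\ge\Psi_g$ on $\M$.} Let $\rho$ maximise $\Psi_g-\V$ on $\M$. If $\rho$ is constant, the maximum is non-positive. Otherwise $\Psi_g(S_1\rho)<\Psi_g(\rho)$ by \eqref{sub2}. The return property and \eqref{sub2} then give a path such that
$$
\Psi_g(\gamma_0)-\V(\gamma_0)\ge\Psi_g(\rho)-\V(\rho)+\int_0^1\|\gamma_t-\bar\gamma_t\|^2dt .
$$
So $\gamma_0$ is a constant maximiser, and the maximum is again non-positive.

\medskip
{\it Step 3: $g'=\Phi'$ a.e.\ on $\J$.} Let $m\in\operatorname{int}\J$ be a point where $g$ is differentiable and $F(m)<0$. Apply the return property to the constant profile $m$ and the functional $\rho\mapsto\bar\rho$. We get a path with
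$$
\bar\gamma_0\le m\le\bar\gamma_1,\qquad \V(\gamma_0)+I_{0,1}(\gamma)\le L^dg(m).
$$
By Step 2 and \eqref{sub2}, for every $t\in[0,1]$,
\begin{equation}\label{cal}
L^dg(m)\ge\Psi_g(\gamma_t)+\int_0^t\|\gamma_r-\bar\gamma_r\|^2dr+I_{t,1}(\gamma).
\end{equation}
Let $\tau$ be the first time at which $\bar\gamma_t=m$. Inequality \eqref{cal} with $t=\tau$ shows that $\gamma$ is spatially constant on $[0,\tau]$ and has zero action on $[\tau,1]$. If $\tau<1$, then $\gamma_1=S_{1-\tau}m<m$, which is impossible. So $\tau=1$. Thus $\gamma_t=m_t$ is spatially constant, $m_t<m$ for $t<1$, and $m_1=m$.

The function equal to $\Phi$ on $\J$ and constant on each side of $\J$ is admissible. So for $t$ close to $1$, \eqref{sub2} gives $I_{t,1}(\gamma)\ge L^d(\Phi(m)-\Phi(m_t))$. Substituting in \eqref{cal}, we get
$$
g(m)-g(m_t)\ge\Phi(m)-\Phi(m_t).
$$
Divide by $m-m_t$ and let $t\to1$. This gives $g'(m)\ge\Phi'(m)$, and the opposite inequality holds by Step 1. If $F(m)>0$, the same argument with the functional $-\bar\rho$ gives $g'(m)=\Phi'(m)$.

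\medskip
{\it Step 4: Conclusion.} We have $g\ge0$, $\V\ge\Psi_g$, and $\V$ has a zero. So $\min_\J g=0$, and Step 3 gives $g=\Phi$ on $\J$. In particular, $\Psi_g$ does not depend on $\omega$. It vanishes only on $Z_\Phi$, and
$$
\min\{\V(\rho):\bar\rho=m\}=L^d\Phi(m)\quad\text{for }m\in\J .
$$
Both assertions of the theorem now follow from \eqref{ldp}.

\subsection{Proof of Proposition \ref{exchange}}
Write $F(u)=F(0)(1-u)+F(1)u+\chi(u)P(u)$, where $P$ is a polynomial. For a polynomial $K\ge\max_{[0,1]}|P|$, set
$$
b_K(u)=F(0)+u\big(P(u)+K(u)\big),\qquad d_K(u)=-F(1)+(1-u)K(u).
$$
These polynomials are strictly positive on $[0,1]$. By Bernstein's theorem (see \cite{PR}), for $j$ large each of them is a combination of $u^i(1-u)^{j-i}$, $0\le i\le j$, with positive coefficients. So they are the Bernoulli means of positive functions $\hat b$ and $\hat d$ of the number of particles at $j$ fixed non-zero sites. The rate $c=(1-\eta(0))\hat b+\eta(0)\hat d$ has $B=(1-u)b_K$ and $D=ud_K$, whence $B-D=F$.

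Choose $r>0$ such that $[u_*-r,u_*+r]\subset(0,1)$ contains no other zero of $F$. Let $K_0=\max_{[0,1]}|P|$ and $K_n=K_0+((u-u_*)/r)^{2n}$ for $n\ge1$, and let $\Phi_n$ be the potential corresponding to $K_n$. Passing from $K_0$ to $K_n$ adds the same non-negative term to $B$ and $D$. Hence $|\Phi_n'|\le|\Phi_0'|\in L^1(0,1)$. As $n\to\infty$, $\Phi_n'$ tends to $\Phi_0'$ for $|u-u_*|<r$ and to $0$ for $|u-u_*|>r$. By dominated convergence, $\Phi_n(u)-\Phi_n(u_*)$ has a positive limit at every other zero $u$. Since minimisers of $\Phi_n$ are zeros of $F$, we get $Z_{\Phi_n}=\{u_*\}$ for large $n$.

\section{Finitely additive limit and return property}\label{s4}
We now prove Proposition \ref{main}. The exponential tilting is that of \cite{KOV,JLV}. Working along $\omega$ spares us any approximation of rough paths.

\subsection{Rate functions on paths}
Let $P^\ep$ be the law of the stationary process on $[0,T]$, and let $\pi_t=\pi(\eta_t)$. For a smooth $\phi$, put $f_t(\eta)=\sum_x\phi_t(x)\eta(x)$ and
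$$
M_\phi=\exp\Big(f_T(\eta_T)-f_0(\eta_0)-\int_0^T\big(e^{-f_t}(\p_t+\mathcal L^\ep)e^{f_t}\big)(\eta_t)\,dt\Big).
$$
This is the terminal value of a martingale started at $1$. So $P_\phi^\ep=M_\phi P^\ep$ is a probability measure under which $\eta_0$ still has law $\mu^\ep$. By Taylor's formula,
\begin{multline}\label{mart}
\ep^d\ln M_\phi=\la\pi_T,\phi_T\ra-\la\pi_0,\phi_0\ra-\int_0^T\la\pi_t,\p_t\phi_t+\Delta\phi_t\ra\,dt\\
-\int_0^T\ep^d\sum_x\Big(\frac12\sum_i\big(\eta_t(x)-\eta_t(x+\ep e_i)\big)^2(\p_i\phi_t(x))^2\\
+c(\tau_x\eta_t)\big(e^{(1-2\eta_t(x))\phi_t(x)}-1\big)\Big)dt+O(\ep).
\end{multline}
In particular, $|\ep^d\ln M_\phi|$ is bounded uniformly in $\ep$.

For a path $\gamma$, let $O(\gamma,r)$ be the event $\sup_t\|\pi_t-\gamma_t\|_*<r$. Let $\osc_\delta\pi=\sup_{|t-s|\le\delta}\|\pi_t-\pi_s\|_*$. We show in the appendix that for every $\beta>0$,
\begin{gather}
\lim_{\delta\to0}\,[P^\ep(\osc_\delta\pi>\beta)]=-\infty,\label{tight}\\
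\lim_{r\to0}\,\big[P^\ep\big(O(\gamma,r)\cap\{|\ep^d\ln M_\phi-A_\phi(\gamma)|>\beta\}\big)\big]=-\infty.\label{local}
\end{gather}
By the bound on $M_\phi$, the same relations hold with $P^\ep_\phi$ in place of $P^\ep$. Define
$$
\I_\phi(\gamma)=-\lim_{r\to0}\,[P^\ep_\phi(O(\gamma,r))].
$$
It follows from \eqref{local} that $\I_\phi=\I_0-A_\phi$.

\begin{lemma}\label{path}
The level sets of $\I_\phi$ are compact in $C([0,T];\M)$. If $\mathcal C\subset\M\times\M$ is closed and $[P_\phi^\ep((\pi_0,\pi_T)\in\mathcal C)]\ge-h>-\infty$, then there is a path with $(\gamma_0,\gamma_T)\in\mathcal C$ and $\I_\phi(\gamma)\le h$.
\end{lemma}
\begin{proof}
By \eqref{tight}, we can choose $\delta_k\to0$ such that each event $\{\osc_{\delta_k}\pi>1/k\}$ has exponent less than $-h$. The set $\mathcal K$ of paths with $\osc_{\delta_k}\gamma\le1/k$ for all $k$ is compact. If $\I_\phi(\gamma)\le h$, then every $O(\gamma,r)$ meets every $\{\osc_{\delta_k}\pi\le1/k\}$, so $\gamma\in\mathcal K$. Since $\I_\phi$ is lower semicontinuous, the first claim follows.

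Suppose that the second claim fails. Then $\mathcal K$ is covered by finitely many balls $O(\gamma,r)$, each of which either misses the event $\{(\pi_0,\pi_T)\in\mathcal C\}$ or has exponent less than $-h$. By the Arzel\`a--Ascoli argument, for $n$ large these balls contain every c\`adl\`ag trajectory that satisfies the first $n$ oscillation bounds. The event then has exponent less than $-h$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{s42}
{\it Step 1: Two inequalities.} Under $P_\phi^\ep$ the initial law is $\mu^\ep$, so $\I_\phi(\gamma)\ge\V(\gamma_0)$ for every $\phi$. Under $P^\ep$ the final law is $\mu^\ep$ as well. Since $\I_0=\I_\phi+A_\phi$, we get
\begin{equation}\label{two}
\I_0(\gamma)\ge\V(\gamma_0)+I_{0,T}(\gamma),\qquad \I_0(\gamma)\ge\V(\gamma_T).
\end{equation}

{\it Step 2: Tilted paths.} If $A_\phi(\gamma)=I_{0,T}(\gamma)$, then the first variation of $A_\phi(\gamma)$ in $\phi$ vanishes. This means that $\gamma$ is a weak solution of
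\begin{equation}\label{tilt}
\p_t\gamma=\Delta\gamma-2\operatorname{div}(\chi(\gamma)\nabla\phi)+B(\gamma)e^\phi-D(\gamma)e^{-\phi}.
\end{equation}
Weak solutions with values in $\M$ are determined by $\gamma_0$. This follows from Duhamel's formula, the bound $\|\nabla e^{t\Delta}\|_{L^2\to L^2}\le t^{-1/2}$ and the singular Gronwall inequality. For $\phi=0$, we see that paths of zero action are orbits of $S_t$.

Let $\V(\rho)<\infty$. For each $r>0$, the event $\{\|\pi_0-\rho\|_*\le r\}$ has exponent at least $-\V(\rho)$ under $P^\ep_\phi$. Apply Lemma \ref{path} and let $r\to0$. We obtain a path with $\gamma_0=\rho$ and $\I_\phi(\gamma)\le\V(\rho)$. By \eqref{two},
$$
\V(\rho)+I_{0,T}(\gamma)\le\I_0(\gamma)=\I_\phi(\gamma)+A_\phi(\gamma)\le\V(\rho)+A_\phi(\gamma).
$$
Hence $A_\phi(\gamma)=I_{0,T}(\gamma)$. So $\gamma$ is the solution of \eqref{tilt} issued from $\rho$, and
\begin{equation}\label{exact}
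\V(\gamma_T)\le\I_0(\gamma)=\V(\rho)+I_{0,T}(\gamma).
\end{equation}

{\it Step 3: Properties (i) and (ii).} Taking $\phi=0$ in \eqref{exact} gives (i). Now let $\gamma$ be smooth with values in $(0,1)$. For each $t$, \eqref{tilt} is a uniformly elliptic equation for $\phi_t$, whose zero-order term increases strictly from $-\infty$ to $\infty$. Constants provide sub- and supersolutions, so it has a unique smooth solution. This solution is smooth in $t$ by the implicit function theorem. With this $\phi$, \eqref{exact} gives (ii).

\medskip
{\it Step 4: The return property.} Take $T=1$ and $\Psi(S_1\rho)<s<\Psi(\rho)$. Since $\pi_0$ and $\pi_1$ have the same law,
$$
P^\ep\big(\Psi(\pi_0)>s\ge\Psi(\pi_1)\big)=P^\ep\big(\Psi(\pi_0)\le s<\Psi(\pi_1)\big).
$$
The event on the left contains a ball around the orbit of $\rho$. By \eqref{exact} with $\phi=0$, its exponent is at least $-\V(\rho)$. Applying Lemma \ref{path} to the event on the right, we find a path with
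$$
\Psi(\gamma_0)\le s\le\Psi(\gamma_1),\qquad\I_0(\gamma)\le\V(\rho).
$$
Let $s\uparrow\Psi(\rho)$ and use the compactness of the level set $\{\I_0\le\V(\rho)\}$. By the first inequality in \eqref{two}, any limit path has the properties required in (iii).

\section{Appendix}
\subsection{Proof of \eqref{tight} and \eqref{local}}
{\it Tightness.} Let $\varphi\in C^\infty(\T)$ and $\lambda>0$. Doob's inequality for the martingale with $\phi=\lambda\varphi$, together with \eqref{mart}, shows that for any initial configuration,
$$
P_\eta\Big(\sup_{t\le\delta}\la\pi_t-\pi_0,\varphi\ra>\beta\Big)\le\exp\big(-\ep^{-d}(\lambda\beta-C_{\lambda,\varphi}\,\delta-o(1))\big).
$$
Take $\lambda$ large and then $\delta$ small, and use the Markov property at the multiples of $\delta$. On $\M$, finitely many Fourier modes control the distance $\|\cdot\|_*$ up to any given error. This proves \eqref{tight}.

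\bigskip
{\it Local equilibrium.} Let $f$ be a local function, and let $\tilde f(u)$ be its Bernoulli mean. Denote by $f^\delta(x)$ and $\eta^\delta(x)$ the averages of $f(\tau_y\eta)$ and $\eta(y)$ over the cube of side $\delta$ centred at $x$. Put
$$
V_\delta=\ep^d\sum_x|f^\delta(x)-\tilde f(\eta^\delta(x))|,\qquad
\mathfrak D(g)=\sum_{x,i}\int\big(g(\eta^{x,x+\ep e_i})-g(\eta)\big)^2d\nu,
$$
where $\nu$ is the uniform measure on configurations. The one-block and two-block estimates for the exclusion process (\cite{KOV}; \cite[Chapter 5 and Section 10.3]{KL}) state that for every $K>0$,
$$
\lim_{\delta\to0}\limsup_{\ep\to0}\ \sup\Big\{\int V_\delta\,g^2d\nu:\int g^2d\nu=1,\ \mathfrak D(g)\le K\ep^{2-d}\Big\}=0 .
$$
If $\int g^2d\nu=1$, then $\int g\,\mathcal L^\ep g\,d\nu\le-\frac12\ep^{-2}\mathfrak D(g)+K_0\ep^{-d}$, where $K_0=L^d\max c$. Bounding the Feynman--Kac semigroup in $L^2(\nu)$ by its quadratic form, we get
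$$
\ep^d\ln E_\nu\exp\Big(\lambda\ep^{-d}\!\int_0^T\!V_\delta(\eta_t)\,dt\Big)\le TK_0+T\sup_g\Big(\lambda\!\int\! V_\delta g^2d\nu-\tfrac12\ep^{d-2}\mathfrak D(g)\Big).
$$
Since $V_\delta$ is bounded, for each $\lambda$ the supremum tends to $0$ as $\ep\to0$ and then $\delta\to0$. Also $\mu^\ep\le2^{N^d}\nu$. As $\lambda$ is arbitrary, Chebyshev's inequality gives
\begin{equation}\label{super}
\lim_{\delta\to0}\Big[P^\ep\Big(\int_0^TV_\delta(\eta_t)\,dt>\beta\Big)\Big]=-\infty\quad\text{for every }\beta>0 .
\end{equation}

Apply this to the local functions $\frac12(\eta(0)-\eta(e_i))^2$, $(1-\eta(0))c$ and $\eta(0)c$, whose means are $\chi$, $B$ and $D$. Because $\phi$ is smooth, they can be replaced in \eqref{mart} by $\chi(\eta_t^\delta(x))$, $B(\eta_t^\delta(x))$ and $D(\eta_t^\delta(x))$. The error is at most a constant times $\delta+\int_0^TV_\delta\,dt$.

The cube averages of $\gamma$ tend to $\gamma$ in $L^1([0,T]\times\T)$ as $\delta\to0$. For fixed $\delta$, and for $r$ and $\ep$ small, $\eta_t^\delta$ is uniformly close to these averages on $O(\gamma,r)$. On the same event, the linear terms of \eqref{mart} are within $O(r)$ of those of $A_\phi(\gamma)$. Choosing first $\delta$ and then $r$, we deduce \eqref{local} from \eqref{super}.

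\subsection{Proof of Lemma \ref{chain}}
For $0\le t\le T-\delta$, let $\gamma^\delta_t=\delta^{-1}\int_0^\delta\gamma_{t+s}\,ds$. This curve lies in $\M$ and is Lipschitz in $L^2$. For a smooth $\phi$ on $[0,T-\delta]\times\T$ and $0\le s\le\delta$, we have $A_\phi(\gamma_{s+\cdot})\le I_{0,T}(\gamma)$. Averaging over $s$ and integrating by parts in time gives
$$
\int_0^{T-\delta}\!\la\p_t\gamma_t^\delta,\phi_t\ra\,dt\le I_{0,T}(\gamma)+\int_0^{T-\delta}\!\Big(\la\gamma_t^\delta,\Delta\phi_t\ra+\frac1\delta\int_0^\delta Q(\gamma_{t+s},\phi_t)\,ds\Big)dt .
$$
By mollification, this holds for all bounded $\phi\in L^2(0,T-\delta;H^2)$. Take $\phi_t=\Psi'(\gamma_t^\delta)$. The left-hand side becomes $\Psi(\gamma^\delta_{T-\delta})-\Psi(\gamma_0^\delta)$.

Now let $\delta\to0$. Then $\gamma_t^\delta\to\gamma_t$ in $H^{-1}$, uniformly in $t$. So $\phi_t\to\Psi'(\gamma_t)$ uniformly in $H^1$, while staying bounded in $H^2\cap L^\infty$. Moreover, the time translates $\gamma_{\cdot+s}$, and hence $\gamma^\delta$, converge to $\gamma$ strongly in $L^2$ of space and time. We can therefore pass to the limit in every term, which proves the lemma.

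\subsection{Proof of Lemma \ref{eq}}
By elliptic regularity, the equilibria are smooth and form a compact subset of $C^{2,\alpha}(\T)$. The maximum principle confines their values between the smallest and the largest zero of $F$.

Since $U$ is a polynomial on $[0,1]$, the \L ojasiewicz--Simon inequality \cite[Theorem 3]{Si} applies. It states that for each equilibrium $e$ there is $\kappa\in(0,1)$ such that
$$
|\F(v)-\F(e)|^{\kappa}\le C_e\|\Delta v+F(v)\|
$$
for all $v$ close to $e$ in $C^{2,\alpha}$. So $\F$ is locally constant on the compact set of equilibria, and it takes finitely many values there.

The last assertion is the instability argument of Casten and Holland \cite{CH}. If $e$ is not constant, then some $\p_ie$ is a sign-changing element of the kernel of $-\Delta+U''(e)$. The lowest eigenvalue of this operator is simple and has a positive eigenfunction $\varphi$, so it is negative. Hence $\F(e+\delta\varphi)<\F(e)$ for all small $\delta\ne0$.

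\end{document}
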